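\documentclass[twocolumn,english,letterpaper,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp upper limits on the number of e-foldings without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, the largest number of e-foldings
observable from the centre of a spherically symmetric universe whose
evolution after inflation need not be homogeneous. Let $e^L$ be the ratio of
the de Sitter radius to the Hubble radius at the end of inflation, and let
the density minus the radial pressure be at least $1-w$ times the mean
interior density. For $-1/3<w\le1/3$ the Friedmann-Robertson-Walker limit,
which is $L/2$ for radiation, remains valid. For $1/3<w\le1$ it fails, and
the optimal limit is $L-2\ln L/(5+3w)$. The case $w=1$ assumes only the
dominant energy condition.
\end{abstract}

\maketitle

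According to the holographic principle, the entropy accessible to an observer
is limited by an area \cite{holo}. A positive cosmological constant $\Lambda$
supplies such an area, that of the de Sitter horizon of radius
$\ell=\sqrt{3/\Lambda}$. Inflation produces an exponentially large volume,
and one is led to ask how much of it a universe with a given $\ell$ can
accommodate.

Let $H$ be the Hubble rate at the end of inflation and put $L=\ln(H\ell)$.
For a Friedmann-Robertson-Walker (FRW) universe filled afterwards with a
fluid $p=w\rho$, Banks and Fischler \cite{bf} proposed that the number of
e-foldings obeys
\begin{equation}
N\lesssim\frac{1+3w}{3(1+w)}\,L . \label{frw}
\end{equation}
The largest value, $2L/3$ or about $85$, belongs to the stiff fluid $w=1$.
Wang and Abdalla \cite{wa} argued from the relation between the Friedmann
equation and the Cardy formula that $N\lesssim L/2\approx64$ in a closed
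radiation universe. They doubted that their method would extend to flat or
open ones. The dependence on reheating and on the choice of entropy bound was
studied in \cite{cai}. It was then pointed out that entropy bounds on light
cones leave the total duration of inflation free, and that (\ref{frw}) limits
the part of it which can be observed \cite{lm,kks}. The two readings agree if
the whole universe is required to become visible \cite{psa}. Related limits
on the scales seen today were given in \cite{obs}.

All of these values of $N$ are computed with the Friedmann equation. Outside
the FRW class one has the area theorem of Maeda, Koike, Narita and Ishibashi
\cite{mkni}. Under the dominant energy condition and several global
assumptions, they show that the cosmological horizon has area at most
$4\pi\ell^2$. This corresponds to $N\le L$, twice the limit of \cite{wa}. Our
purpose is to close the gap for all spherically symmetric histories. We shall
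see that both ends of it occur, and that radiation is the dividing line.

We make three assumptions, in units where
$G_{ab}+\Lambda g_{ab}=T_{ab}$. First, spacetime is smooth, globally
hyperbolic and spherically symmetric about the observer. Second, inflation
ends on a Cauchy surface $\Sigma$ which carries FRW data: a metric $\gamma_0$
of constant curvature, of any sign, and the extrinsic curvature $H\gamma_0$
with constant $H>0$. A symmetry sphere of $\Sigma$ with area radius $R$ is
visible if its ingoing light rays reach the centre, and we then put
\[
N=\ln(HR).
\]
This is the number of e-foldings of $aH$ since that sphere left the Hubble
radius, $a$ being the inflationary scale factor. If $\Sigma$ is closed it
suffices to consider spheres up to the equator. If $\Sigma$ is open we take
$R$ no larger than the curvature radius, because larger spheres were never
inside the Hubble radius. The area radius $X(x)$ at proper distance $x$ from
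the centre therefore obeys $0\le X_x\le c$, where $c=1$ in the closed and
flat cases and $c=\sqrt2$ in the open case.

Third, the matter to the future of $\Sigma$ satisfies the dominant energy
condition and, for a fixed $-1/3<w\le1$,
\begin{equation}
\rho-p_r\ge(1-w)\bar\rho,\qquad \bar\rho=\frac{3M}{r^3}-\Lambda . \label{hyp}
\end{equation}
Here $r$ is the area radius, $W=-g^{ab}\partial_ar\,\partial_br$, and
$M=r(1+W)$ is proportional to the Misner-Sharp mass \cite{sph}. Thus
$\bar\rho$ is the mean density inside the sphere. The difference $\rho-p_r$
of density and radial pressure is the same in every radially moving frame. In
an FRW universe (\ref{hyp}) says $p\le w\rho$. For $w=1$ it follows from the
dominant energy condition. Energy fluxes, entropy production and a tangential
pressure $p_\perp\ne p_r$ are all allowed.

Put $n=(1+3w)/2$. We shall prove that
\begin{equation}
N\le\frac{n}{n+1}\,L+\frac1{n+1}\ln\frac{2c(n+1)}{n}
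\quad\hbox{if } w\le\tfrac13 , \label{soft}
\end{equation}
and that, for $L\ge30$,
\begin{equation}
N\le L-\frac{\ln L}{n+2}\quad\hbox{if } w>\tfrac13 . \label{hard}
\end{equation}
We shall also prove that for all large $L$ each limit is attained up to an
additive constant depending only on $w$. The leading term of (\ref{soft}) is
(\ref{frw}), which thus holds without homogeneity for $w\le1/3$. For every
$w>1/3$ the coefficient of $L$ jumps to one.

We begin with the metric in null coordinates,
\[
ds^2=-\Omega^2du\,dv+r^2d\omega^2 ,
\]
where $d\omega^2$ is the unit sphere and $-u=v=x$ on $\Sigma$. Ingoing rays
have constant $v$. On $\Sigma$,
\begin{gather}
\Omega=1,\quad r_u=\tfrac12(HX-X_x),\quad r_v=\tfrac12(HX+X_x),\nonumber\\
M=\tfrac13(\rho+\Lambda)X^3,\quad T_{uu}=T_{vv}=\tfrac14(\rho+p_r),
\label{data}
\end{gather}
the second line being the constraints. Everywhere $W=4r_ur_v/\Omega^2$. With
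$\sigma=\rho-p_r+2\Lambda\ge2\Lambda$ and $\psi=\ln(r\Omega^2)$, the Einstein
equations read \cite{sph}
\begin{gather}
\partial_u(r_u/\Omega^2)=-rT_{uu}/(2\Omega^2), \label{ray}\\
S\equiv(rr_u)_v=\tfrac14\Omega^2\left(\tfrac12r^2\sigma-1\right),\label{wave}\\
\psi_{uv}=\tfrac14\Omega^2\left(r^{-2}-\tfrac12\sigma-2p_\perp+2\Lambda\right),
\label{psi}
\end{gather}
together with (\ref{ray}) for $u\leftrightarrow v$.

We first need the spherical version of the area bound, for which no further
global assumption is required:
\begin{equation}
r\le\ell \label{area}
\end{equation}
in the region between $\Sigma$ and the ingoing rays from a visible sphere.
Suppose that $r=r_1>\ell$ at a point of this region. The outgoing ray through
that point starts on the central worldline or on $\Sigma$, at some radius
$r_0$. Let $\Delta=\int\Omega^2dv$ be its affine length. By (\ref{ray}), $r$
is concave in the affine parameter, so it lies above the linear interpolation
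between $r_0$ and $r_1$. Integration of (\ref{wave}) gives
\[
4(rr_u)_1\ge4(rr_u)_0+\Delta\left[\frac{r_0^2+r_0r_1+r_1^2}{\ell^2}-1\right].
\]
The bracket is positive, so $(r_u)_1>0$ if $r_0=0$. If the ray starts on
$\Sigma$, concavity also gives $(r_v)_0\Delta\ge r_1-r_0$, with $(r_v)_0>0$.
Then, by (\ref{data}),
\[
4(r_v)_0(rr_u)_1\ge M_0-\frac{r_0^3}{\ell^2}
+r_1\Big(\frac{r_1^2}{\ell^2}-1\Big)>0 .
\]
Hence $r_u>0$ wherever $r>\ell$. An ingoing ray through such a point could
never reach $r=0$, whereas every ingoing ray of the region does. This proves
(\ref{area}).

Next, (\ref{hyp}) says that
$\frac12r^2\sigma\ge(2-n)(1+W)+(n+1)r^2/\ell^2$. For $m>0$,
equation (\ref{wave}) therefore yields
\begin{equation}
\frac{4\,(r^m)_{uv}}{m\,r^{m-2}\Omega^2}\ge
(m-n)W+1-n+(n+1)\frac{r^2}{\ell^2}. \label{sub}
\end{equation}
By the triangle over an interval $I$ of $\Sigma$ we mean its future domain of
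dependence in the $(u,v)$ plane. If $(r^m)_{uv}\ge0$ in this triangle,
d'Alembert's formula shows that at its apex
\begin{equation}
r^m\ge\frac{mH}{2}\int_IX^m\,dx . \label{dal}
\end{equation}

Let the visible sphere lie at $x=x_R$. If $w\le1/3$, then $n\le1$, and the
right side of (\ref{sub}) is positive for $m=n$ whatever the sign of $W$. We
apply (\ref{area}) and (\ref{dal}) to $I=[x_1,x_R]$ and let $x_1\to0$. Since
$X_x\le c$,
\[
\ell^n\ge\frac{nHR^{n+1}}{2c(n+1)},
\]
which is (\ref{soft}).

To see that it is optimal, take the flat FRW universe with $p=w\rho$ and
$a=1$ on $\Sigma$. Its squared Hubble rate is at most
$H^2a^{-2n-2}+\ell^{-2}$, so every sphere with
\[
HR<e^{nL/(n+1)}\int_{e^{-L/(n+1)}}^\infty\frac{d\zeta}{\sqrt{\zeta^{2-2n}+\zeta^4}}
\]
is visible. For radiation the integral tends to $1.854$, while (\ref{soft})
with $c=1$ reads $HR\le2e^{L/2}$. The energy scales used in \cite{wa},
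$10^{16}$~GeV for inflation and $10^{-3}$~eV for the vacuum, give $L=128.9$
and
\[
N<65.2
\]
for closed or flat $\Sigma$, and $N<65.4$ for open $\Sigma$. For $c=1$,
inhomogeneity can thus add less than a tenth of an e-folding to the flat
radiation value.

We turn to $w>1/3$, so that $1<n\le2$. The right side of (\ref{sub}) may now
be negative where $W$ is small, and we must control how fast $W$ can fall. We
do so with a weighted energy inequality, similar in spirit to those used with
areal time in symmetric cosmologies \cite{areal}. Where $r_u,r_v>0$, define
\begin{align*}
P&=\frac{rT_{uu}}{2r_u},& E&=P+\frac{S}{rr_v}+\frac{r_u}{r},\\
Q&=\frac{rT_{vv}}{2r_v},& F&=Q+\frac{S}{rr_u}+\frac{r_v}{r}.
\end{align*}
Since $S\ge-r_ur_v/W$, we have $E\ge P\ge0$ and $F\ge Q\ge0$ when $W\ge1$.
Equation (\ref{ray}) says that $P=\partial_u[\psi-\ln(rr_u)]$, and likewise
for $Q$. It follows that
\[
E_v+F_u=2\psi_{uv}+\frac{2S-4r_ur_v}{r^2}.
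\]
The dominant energy condition in the rest frame of the timelike vector
$\nabla r$ gives
\[
\Lambda-p_\perp\le\frac{2(Pr_v+Qr_u)}{r\Omega^2}+\frac\sigma2 .
\]
By (\ref{wave}) and (\ref{psi}), therefore,
\[
\psi_{uv}\le\frac{2S+\Omega^2}{2r^2}+\frac{Pr_v+Qr_u}{r}.
\]
With the weight $r^{-2}$ the terms in $P$, $Q$ and $S$ all cancel, leaving
\begin{equation}
\partial_v\frac{E}{r^2}+\partial_u\frac{F}{r^2}\le
\frac{\Omega^2(1-2W)}{r^4}. \label{energy}
\end{equation}
On $\Sigma$, (\ref{data}) gives $E+F=H(4+2/W)$. Moreover,
\[
M_u=\tfrac12r^2\sigma r_u-rWP\ge-MP,\qquad M_v\ge-MQ .
\]

Consider a triangle in which $r_u,r_v>0$ and $W\ge2$. Suppose that its base
has length $\delta$, that $X\ge X_*$ and $M\ge M_*$ on the base, and that
$r=r_1$ and $M=M_1$ at the apex. Integrating (\ref{energy}) over the triangle
and using $r\le r_1$, we find
\begin{equation}
2\ln\frac{M_*}{M_1}\le\int P\,du+\int Q\,dv\le5H\delta\,\frac{r_1^2}{X_*^2},
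\label{drop}
\end{equation}
where the integrals run along the two null sides.

Now assume, contrary to (\ref{hard}), that $R>\ell L^{-1/(n+2)}$. On
$I=[x_R-R/20,x_R]$ we have $X\ge X_*=0.9R$, and $HX_*>0.9\,e^LL^{-1/3}$.
Hence $r_u,r_v>0$, $W>L$ and $M\ge M_*=H^2X_*^3/2$ on $I$. Call a point of
the triangle over $I$ good if $r_u,r_v>0$ there and either $W>L$ or
$r>\ell/\sqrt3$. Take $m=n+1/L$. At good points the right side of (\ref{sub})
is nonnegative, because $n\le2$.

Suppose that some point is not good, and choose one with the least $u+v$. In
the triangle with this apex $(r^m)_{uv}\ge0$. So $(r^m)_u$ and $(r^m)_v$ are
no smaller than their positive initial values, and $r_u,r_v>0$ at the apex
too. The apex must then have $r_1\le\ell/\sqrt3$. It follows that $W\ge L$ in
its whole triangle, with equality at the apex. Put $z=r_1/X_*$, so that
$z<0.65\,L^{1/(n+2)}$. From (\ref{dal}) we get $H\delta\le2z^m$, and
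(\ref{drop}) gives
\[
\ln\frac{M_*}{M_1}\le5z^{m+2}\le5(0.65)^3L^{1+1/(3L)}<1.5L .
\]
On the other hand,
\[
\frac{M_*}{M_1}=\frac{(HX_*)^2}{2z(1+L)}\ge\frac{e^{2L}}{2L^2}.
\]
These inequalities are incompatible for $L\ge30$, so every point is good. We
may then apply (\ref{area}) and (\ref{dal}) to $I$ itself, which gives
$HR\le40(\ell/X_*)^m<56L$. This contradicts $HR>e^LL^{-1/3}$ and proves
(\ref{hard}). With the scales quoted above, the dominant energy condition
alone gives
\[
N\le L-\tfrac14\ln L<127.8 .
\]

For $w<1$ condition (\ref{hyp}) is a real restriction, since it fails in the
vacuum around a star. Both proofs, however, use it only outside the future
light cone of the centre of $\Sigma$. It places no restriction on structures
inside that cone.

It remains to show that (\ref{hard}) can be reached. We construct a closed
universe in which anisotropic stress diverts nearly all of the expansion into
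the radial direction. Space becomes a long thin cigar, which is brought to
rest until light has crossed it and is then released. The dynamics of
homogeneous models with anisotropic stress is studied in \cite{ch}, and the
enlargement of the visible region by a loitering era is discussed in
\cite{psa}. The task here is to keep the energy conditions everywhere on a
smooth three-sphere, including its poles.

Put $\nu=2-n\in[0,1)$. We define $T_{ab}$ by the Einstein equations and
denote the radial energy flux by $j$. In the frame normal to the time slices
we shall arrange that
\begin{gather}
\rho-\max\{|p_r|,|p_\perp|,|p_r+2p_\perp|\}-2|j|\ge0,\nonumber\\
\rho-p_r-\tfrac23\nu\bar\rho\ge0 . \label{cone}
\end{gather}
The second line is (\ref{hyp}). The first implies the dominant and strong
energy conditions, as one sees by subtracting null dust of density $|j|$. It
also implies that the mean pressure is at most $\rho/3$. We call the smaller
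of the two left sides the margin. The margin of a sum is at least the sum of
the margins.

Fix a smooth nondecreasing function $\chi$ which equals $0$ on $(-\infty,1]$
and $1$ on $[2,\infty)$. Below, $C$ stands for positive constants depending
only on $w$ and $\chi$.

Our building block is the Bianchi I metric
\[
-h^{-2}db^2+e^{2(b+\alpha)}dx^2+e^{2b}(dx_1^2+dx_2^2),
\]
with $h=He^{-3b/2-\lambda}$ and $\alpha,\lambda$ functions of $b$. If a prime
denotes $\partial_b$, its Einstein tensor has the components
\begin{gather}
\rho^0=h^2(3+2\alpha'),\qquad p_r^0=2h^2\lambda',\nonumber\\
p_\perp^0=h^2\left[\lambda'(\alpha'+2)-\alpha'(\alpha'+\tfrac32)-\alpha''\right],
\label{block}
\end{gather}
and we assign to it $\bar\rho^0=3h^2$. For a parameter $\kappa\ge0$ let
\begin{gather}
\theta=(1-e^{-5b})\,[\chi(b)-\chi(b-\kappa)],\nonumber\\
y'=y(\tfrac32-y)+\theta\,(y-\nu)(y+\tfrac52),\quad y(0)=\tfrac32,\label{ode}\\
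\lambda'=\theta\,(y-\nu),\quad
\alpha'=(y-\tfrac32)[1-\chi(b-\kappa-B)],\nonumber
\end{gather}
with $\alpha(0)=\lambda(0)=0$ and a constant $B\ge2$. The equation for $y$
can also be written
\begin{equation}
y'=(n+2)(y-y_*)-(1-\theta)(y-\nu)(y+\tfrac52), \label{ode2}
\end{equation}
where $y_*=5\nu/(2n+4)\le\nu$. The two forms show that
$\frac32\le y\le\frac32e^{4b}$.

For $b\le\kappa+B$, substitution in (\ref{block}) gives
\[
\rho^0=2yh^2,\qquad p_r^0=-p_\perp^0=2\theta(y-\nu)h^2 .
\]
The margin is $2(1-\theta)(y-\nu)h^2\ge(1-\theta)h^2$. For $b\ge\kappa+2$ we
have $\theta=0$, and the solution of (\ref{ode}) obeys
\[
0\le\tfrac23-y^{-1}\le\tfrac23e^{-3(b-\kappa-2)/2}.
\]
So for large $B$ and $b\ge\kappa+B$, both $\alpha'$ and $\alpha''$ are
$O(e^{-3B/2})$, uniformly in $\kappa$. The stress there is close to that of
dust, whose margin is $(3-2\nu)h^2>h^2$. We fix $B$ so that the margin there
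exceeds $h^2/2$. For all $b$ the margin is then at least
$e^{-5(\kappa+2)}h^2$.

For $b\ge\kappa+B+2$ the functions $\lambda$ and $\alpha$ are constant. Call
their final values $\tau$ and $\alpha_\infty$. Since $\theta_\kappa\ge0$,
differentiation of (\ref{ode}) shows that $y_\kappa\ge0$. Hence
$\alpha_\infty$ is nondecreasing in $\kappa$, and
\[
\frac{d\tau}{d\kappa}\ge\frac12\int\theta_\kappa\,db\ge\frac{1-e^{-5}}2 .
\]
We may therefore use $\tau\ge0$ as the parameter, and $\alpha=\lambda=0$ when
$\tau=0$. On $2\le b\le\kappa+1$, equation (\ref{ode2}) gives
$[\ln(y-y_*)]'\ge n+2-4e^{-b}$, so that $y\ge e^{(n+2)b}/C$. Integrating
$\lambda'$ over $[\kappa,\kappa+1]$ when $\kappa\ge2$, we obtain for all
$\kappa$
\begin{equation}
e^{(n+2)\kappa}\le C(1+\tau). \label{kappa}
\end{equation}

Let $\Pi$ stand for any bound of the form $C(1+\tau)^C$. The derivative of
the right side of (\ref{ode2}) with respect to $y$ is at most $4$. Gronwall's
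inequality thus bounds $y_\kappa$ and $y_{\kappa\kappa}$ by $Ce^{C\kappa}$ on
$b\le\kappa+B+2$. By (\ref{kappa}), the functions $\alpha$ and $\lambda$ and
their first and second derivatives in $(b,\tau)$ are bounded by $\Pi$. The
margin of the block is at least $h^2/\Pi$. Finally
$\alpha-\lambda\ge-\frac32(\kappa+2)$, so $e^{\alpha-\lambda}\ge1/\Pi$.

We now let $\tau$ vary over the three-sphere. Take a large constant $\mu$ and
a small constant $\varepsilon$, to be fixed in this order and independently
of $L$, and put $r_c=\varepsilon\ell$. Determine $\tau_e$ from
\[
\tau_e+\tfrac32b_e=L+\ln(\varepsilon/\mu),\qquad b_e=\kappa(\tau_e)+B+2 .
\]
For large $L$ there is a solution with $1\le\tau_e\le L$. For
$0\le x\le\pi R$ define
\begin{gather*}
X_0=r_ce^{-b_e-2\tau_e/3},\qquad R=X_0(e^{4\tau_e/3}-1)^{1/2},\\
X=R\sin(x/R),\qquad Y=(X^2+X_0^2)^{1/2},\\
\tau=\tfrac32\ln\frac{Y}{X_0},\qquad
b_f=\ln\frac{r_c}{Y}=b_e+\tfrac23(\tau_e-\tau).
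\end{gather*}
Thus $\tau$ runs from $0$ at the poles to $\tau_e$ at the equator. We have
$R\ge X_0$ and $R\ge r_ce^{-b_e}/2$, so (\ref{kappa}) gives
\begin{equation}
\ln(HR)\ge L-\frac{\ln L}{n+2}-C+\ln\varepsilon . \label{lower}
\end{equation}

The first era, $0\le s\le2$, has the metric
\begin{gather}
-{\cal N}^2ds^2+A^2dx^2+e^{2b}X^2d\omega^2,\label{metric}\\
b=s+(b_f-2)\chi(s),\quad {\cal N}=b_s/h,\quad A=e^{b+\alpha},\nonumber
\end{gather}
where $\alpha$ and $h$ are evaluated at $(b,\tau(x))$. It is smooth at the
poles, because $b$, $\alpha$ and ${\cal N}$ are smooth in $(s,X^2)$ and
$\alpha$ vanishes at $X=0$. For $s\le1$ it is a closed FRW metric. The slice
$\Sigma=\{s=0\}$ has radius $R$ and Hubble rate $H$. During this era $h$
decreases to the uniform value $He^{-3b_f/2-\tau}=\mu/r_c$. Since $b\le b_f$,
\begin{equation}
hAY=He^{-b/2}e^{\alpha-\lambda}Y\ge\mu e^{\tau}/\Pi . \label{grad}
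\end{equation}

Write $D=A^{-1}\partial_x$ and $\xi=D\ln{\cal N}$. The sectional curvatures
of a slice are $k_1=[1-(Dr)^2]/r^2$ and $k_2=-D^2r/r$. The exact stress
tensor of (\ref{metric}) is
\begin{align}
\rho&=\rho^0+k_1+2k_2-\Lambda,\nonumber\\
p_r&=p_r^0-k_1+2\xi Dr/r+\Lambda,\nonumber\\
p_\perp&=p_\perp^0-k_2+D\xi+\xi^2+\xi Dr/r+\Lambda,\label{stress}\\
\bar\rho&=\bar\rho^0+3k_1-\Lambda,\quad |j|=2|Dh-h\alpha'Dr/r| .\nonumber
\end{align}

To estimate the gradient terms, note that $|\tau_x|\le2X/Y^2$,
$|\tau_{xx}|\le5/Y^2$ and $|X_{xx}/X|\le2/Y^2$. Each of the functions
$f=b$, $\alpha$, $\ln h$, $\ln{\cal N}$ depends on $x$ only through $\tau$,
and $b_s\ge1$. Hence
\[
|f_x|\le\Pi X/Y^2,\qquad |f_{xx}|\le\Pi/Y^2 .
\]
Also $|\alpha|+|\alpha'|\le\Pi\tau\le\Pi X^2/Y^2$, because
$X^2/Y^2=1-e^{-4\tau/3}$. We insert these bounds in
\begin{gather*}
A\,Dr/r=X_x/X+b_x,\\
-A^2k_2=X_{xx}/X+b_{xx}+(b_x-\alpha_x)X_x/X-\alpha_xb_x .
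\end{gather*}
It follows that $k_2$ and all terms of (\ref{stress}) containing $\xi$ are at
most $\Pi/(AY)^2$ in modulus, and that $|j|\le h\Pi/(AY)$. By (\ref{grad}),
all of them are bounded by
\begin{equation}
h^2\,\Pi e^{-\tau}/\mu . \label{err}
\end{equation}

The terms in $k_1$ and $\Lambda$ remain. We require $\varepsilon$ to be so
small that $(1-\nu)r_c^{-2}\ge2\Lambda$. Where $\tau\le1$, the formula
$Dr=e^{-\alpha}(X_x+Xb_x)$ gives $|1-(Dr)^2|\le CX^2/Y^2$, and so
$|k_1|\le C/(AY)^2$. Also $\Lambda\le r_c^{-2}\le h^2/\mu^2$. Both terms are
then bounded by (\ref{err}). Where $\tau\ge1$ we have $X\ge Y/2$, so
$(Dr/r)^2$ is bounded by (\ref{err}). What is left there is the contribution
\[
(\rho,p_r,p_\perp,\bar\rho)=(k-\Lambda,\ \Lambda-k,\ \Lambda,\ 3k-\Lambda),
\]
with $k=r^{-2}\ge r_c^{-2}$, which satisfies (\ref{cone}) by itself. In both
cases the margin is at least $h^2(1/\Pi-\Pi e^{-\tau}/\mu)$. The constants in
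$\Pi$ do not depend on $\mu$, $\varepsilon$ or $L$, and $e^{-\tau}$ decays
faster than any power. We fix $\mu$ so that this margin is positive for all
$\tau\ge0$. Then (\ref{cone}) holds throughout the first era.

For $s\ge2$ we have $b\ge b_f\ge\kappa+B+2$, and (\ref{metric}) becomes
exactly $-dt^2+a(t)^2\gamma$. Here $a=(t/t_1)^{2/3}$, $t_1=2r_c/(3\mu)<\ell$,
and
\[
\gamma=\frac{r_c^2}{Y^2}\left(e^{2\alpha_\infty}dx^2+X^2d\omega^2\right).
\]
This is the cigar. On it,
\[
Dr=e^{-\alpha_\infty}\frac{X_0^2}{Y^2}\cos\frac xR .
\]
The factor multiplying the cosine is positive and decreasing in $\tau$, while
$\tau_x\cos(x/R)\ge0$. Hence
$-\partial_x(Dr)\ge e^{-\alpha_\infty}X_0^2X/(YR)^2$, so $k_2>0$ everywhere,
the poles included. Also $(Dr)^2\le X_0^2/Y^2$ and $r=r_cX/Y$, which gives
$k_1\ge r_c^{-2}$.

In the second era we keep $\gamma$ and stop the expansion by taking
\[
h=\frac{\dot a}{a}=\frac{2}{3t}\,[1-\chi(t/\ell)] .
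\]
Equations (\ref{stress}) now hold with $\xi=j=0$, $\rho^0=\bar\rho^0=3h^2$
and $p_r^0=p_\perp^0=q$, where $q=-2\dot h-3h^2$ lies between $0$ and
$C/\ell^2$. Substitution shows that (\ref{cone}) holds strictly whenever
\begin{equation}
k_2>0,\qquad(1-\nu)k_1>2(\Lambda+q). \label{static}
\end{equation}
Since $a\le(3\mu/\varepsilon)^{2/3}$, we have
$k_1\ge\ell^{-2}\varepsilon^{-2/3}(3\mu)^{-4/3}$. We fix $\varepsilon$ so
small that (\ref{static}) holds. For $t\ge2\ell$ the universe is static. We
leave it so for a time longer than its diameter, after which every observer
has seen all of $\Sigma$. In particular the equator, of radius $R$, is
visible from the pole. By (\ref{lower}), the limit (\ref{hard}) is attained
up to a constant.

A last era provides a future without a crunch, as required in \cite{wa}.
Write the cigar as $d\zeta^2+r(\zeta)^2d\omega^2$ with $0\le\zeta\le d$, and
interpolate linearly between $r(\zeta)$ and $(d/\pi)\sin(\pi\zeta/d)$. Every
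metric on this path is smooth and has $k_1,k_2>0$. If we first shrink the
cigar by a sufficiently large constant factor, the whole path obeys
(\ref{static}) with $q=0$. It ends at a small round sphere, which we enlarge
to the radius $\Lambda^{-1/2}$ of the Einstein static universe. Along this
last stretch the static stress is isotropic, with $\bar\rho=\rho$ and
$-\rho/3<p\le0$.

We thus have a compact path of three-metrics whose static spacetimes satisfy
(\ref{cone}) strictly. If it is traversed smoothly in a time $T$, starting
and ending at rest, the stress differs from the static one by $O(1/T)$. So
(\ref{cone}) holds for large $T$. This slow deformation is the device used
for positive scalar curvature in \cite{gl}.

We end by joining the Einstein universe to the expanding dust solution that
approaches it exponentially in the past \cite{edd}. The difference of the two
radii is cut off at a very early time. This changes the stress of dust by an
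arbitrarily small amount, so (\ref{cone}) is preserved. The resulting
spacetime is smooth, closed and future geodesically complete. At late times
it is an exact FRW dust universe tending to de Sitter space.

These examples obey the dominant and strong energy conditions, and their mean
pressure never exceeds that of radiation. In an FRW universe such matter
would give $N\lesssim L/2$, yet here $N/L\to1$. Some condition like
(\ref{hyp}) is therefore indispensable for the limit of \cite{wa}. The
examples also separate causality from holography. In flat FRW models, the
requirement that the visible entropy of $\Sigma$ stay below the de Sitter
entropy amounts to $w\le1$ \cite{lm}. Here, at fixed $H$, the visible volume
grows as $\ell^3$ up to a logarithm, while the de Sitter entropy grows as
$\ell^2$. That requirement is thus not a consequence of the energy
conditions.

Our results have three limitations. The upper limits assume spherical
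symmetry about the observer and the four-dimensional Einstein equations, so
they do not cover the high energy brane regime also treated in \cite{wa}. The
matter of the examples is specified by a conserved stress tensor, which
includes tensions, and not by a Lagrangian. Lastly, we have not computed the
constants in (\ref{lower}), so the optimality of (\ref{hard}) is a statement
about large $L$.

To conclude, under our three assumptions the largest observable number of
e-foldings is
\[
N_{\max}=\begin{cases}
\dfrac{1+3w}{3(1+w)}\,L+O(1), & -\frac13<w\le\frac13,\\[3mm]
L-\dfrac{2\ln L}{5+3w}+O(1), & \frac13<w\le1 .
\end{cases}
\]
The radiation limit holds with an explicit constant, for every sign of the
curvature and without homogeneity or any entropy postulate. The stiff fluid
limit $2L/3$ depends on the FRW assumption, and the dominant energy condition
alone replaces it by $L-\frac14\ln L$.

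\end{document}
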